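\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\chr}{\operatorname{char}}

\begin{document}

\centerline{\Large Exponent and index over Laurent series fields}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}

\begin{quote}
\small
We give a short proof of Zheglov's theorem that exponent and index coincide for division algebras over $F=k((t))$, where $k$ is a $C_1$-field of any characteristic. The only difficult case is that of exponent $p=\chr k$ with $k$ imperfect. There a counterexample would contain $F^{1/p}$ as a maximal subfield. We rule this out by choosing two elements of largest possible valuation and estimating their commutator.
\end{quote}

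\section{Introduction}

The subject of this note is M.~Artin's conjecture \cite{Ar} that exponent equals index over a $C_2$-field, in the case of the field $F=k((t))$ with $k$ a $C_1$-field. This case is Theorem 2 of Zheglov's paper \cite{Zh}, and we reprove it in full. The other results of \cite{Zh}, including its decomposition theorem, are neither used nor reproved.

The difficulty lies in the wild algebras of exponent $p=\chr k$. Zheglov treats them with Albert's decomposition into cyclic algebras, his theory of $\delta$-maps, results of Saltman \cite{Sa}, and lemmas of Tignol from the appendix to \cite{AJ}. Other proofs are known, and they apply to more general valued fields. Kato \cite[\S 4, Lemma 5]{K} showed earlier that a wild class of order $p$ over a complete discretely valued field has index $p$ when the residue field $k$ satisfies $[k:k^p]=p$. Gille, Izquierdo and Lucchini Arteche \cite[\S 3]{GIL} obtain the theorem by quoting this lemma. Zhao \cite{Z} proves the $p$-primary case using Kato's filtration of the Brauer group and the description of its graded pieces by differential forms. Chipchakov \cite{Ch} proves it using generation of the Brauer group by algebras of degree $p$ and a case analysis of algebras of degree $p^2$.

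The proof below settles the wild case by one computation inside the division algebra, valid for all $p$. It needs no decomposition into symbols, no filtration of the Brauer group and no infinite approximation process. From the theory of valued division algebras, this computation uses only the existence of the valuation and of the residue algebra.

Several ingredients are borrowed. The reductions in section 3 are standard. The first two are made in the same way in \cite{GIL}, and the passage to a maximal subfield $F^{1/p}$ occurs in \cite{Zh}. The study of algebras split by $F^{1/p}$ through derivations goes back to Hochschild \cite{Ho}, and lemma \ref{exist} is the usual Jacobson--Noether argument. Lemma \ref{lead} adapts the classical reduction of an Artin--Schreier equation; compare the work of Saltman \cite{Sa} and Tignol \cite{Ti} on algebras of degree $p$. The step which I have not met elsewhere is the comparison of valuations that proves proposition \ref{main}. (I know Kato's lemma through \cite{GIL} and \cite{Z}, and have not compared this step with his original text.)

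Section 2 contains the computation, and section 3 deduces the theorem from it.

Throughout, $v$ is the $t$-adic valuation of $F=k((t))$, and division algebras over $F$ are central and finite dimensional. On such an algebra $D$ of index $n$, the formula $w=\frac1n\,v\circ \mathrm{Nrd}$ defines the unique valuation extending $v$ (see \cite[XII, \S 2]{Se1}). The residue division ring $\bar D$ is finite dimensional over $k$. We write $[a,b]=ab-ba$, so that $w([a,b])\ge w(a)+w(b)$.

\section{Algebras containing $F^{1/p}$}

In this section $k$ is any field of characteristic $p>0$ with $[k:k^p]=p$. Fix $u\in k\setminus k^p$ and put
$$
K=F^{1/p},\qquad U=u^{1/p},\qquad T=t^{1/p}.
$$
Since $F^p=k^p((t^p))$, the monomials $U^iT^j$ with $0\le i,j<p$ form a basis of $K$ over $F$.

Let $D$ be a division algebra over $F$ which contains $K$ as a maximal subfield. In particular, $K$ is its own centralizer in $D$. We have $w(U)=0$ and $w(T)=1/p$, and the residues of $1,U,\dots,U^{p-1}$ are linearly independent over $k$. Hence
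\begin{equation}\label{val}
w\Big(\sum_{0\le i,j<p} a_{ij}U^iT^j\Big)=\min_{i,j}\big(v(a_{ij})+j/p\big),\qquad a_{ij}\in F.
\end{equation}

\begin{lemma}\label{exist}
There are $x,y\in D$ such that
\begin{equation}\label{rel}
[x,U]=U,\quad [x,T]=0,\qquad\quad [y,U]=0,\quad [y,T]=T.
\end{equation}
Any such elements satisfy $w(x)\le 0$ and $w(y)\le 0$. If $\bar D$ is commutative, then $w(x)<0$.
\end{lemma}

{\bf Proof.} Let $C$ be the centralizer of $T$ in $D$. By the Double Centralizer Theorem its centre is $F(T)$, so $U$ is a noncentral element of $C$. The automorphism $\sigma(a)=U^{-1}aU$ of $C$ is therefore nontrivial, while $(\sigma-1)^p=\sigma^p-1=0$. So there is $a\in C$ for which $b=\sigma(a)-a$ is nonzero and fixed by $\sigma$. Then $x=ab^{-1}\in C$ satisfies $\sigma(x)=x+1$, that is, $[x,U]=U$. Exchanging $U$ and $T$, we get $y$.

The equality $U^{-1}xU-x=1$ gives $w(x)\le 0$, and likewise $w(y)\le 0$. If $w(x)=0$, the same equality holds for the residues of $x$ and $U$, which then do not commute. \hfill$\Box$

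\medskip

The conditions (\ref{rel}) on $x$ and on $y$ are independent, and $w$ is discrete. So we can, and do, {\it choose $x$ and $y$ satisfying {\rm (\ref{rel})} with $w(x)$ and $w(y)$ as large as possible.}

Consider the derivations $\partial_x=[x,\cdot\,]$ and $\partial_y=[y,\cdot\,]$ of $D$. By (\ref{rel}),
\begin{equation}\label{der}
\partial_x(U^iT^j)=i\,U^iT^j,\qquad \partial_y(U^iT^j)=j\,U^iT^j.
\end{equation}
Thus both preserve $K$, and by (\ref{val}) {\it neither decreases the valuation of an element of $K$}. Moreover, on $K$ they commute and satisfy $\partial_x^p=\partial_x$ and $\partial_y^p=\partial_y$. In characteristic $p$ we have $\partial_x^p=[x^p,\cdot\,]$ on all of $D$, and similarly for $y$. It follows that the elements
$$
f=x^p-x,\qquad g=y^p-y,\qquad c=[x,y]
$$
centralize $K$, and so lie in $K$. Since $\partial_xf=0$ and $\partial_yg=0$, formula (\ref{der}) shows that
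$$
f=\sum_{j=0}^{p-1}f_jT^j,\qquad g=\sum_{i=0}^{p-1}g_iU^i,\qquad f_j,\,g_i\in F.
$$

\begin{lemma}\label{lead}
If $w(x)<0$, then $w(f-f_0)=p\,w(x)$. If $w(y)<0$, then $w(g-g_0)=p\,w(y)$.
\end{lemma}

{\bf Proof.} Let $m=w(x)<0$. Then $w(f)=pm$, and $w(f-f_0)\ge pm$ by (\ref{val}). Suppose that this inequality is strict. Then $w(f_0)=pm$, so the element $\varphi=f_0^{1/p}\in K$ has $w(\varphi)=m$. Hence $w([x,\varphi])\ge m$.

Take a product of $p$ factors, each equal to $x$ or $\varphi$. Exchanging two adjacent factors changes it by an element of valuation at least $(p-1)m>pm$. So the binomial formula holds modulo elements of valuation greater than $pm$, and gives
$$
(x-\varphi)^p\equiv x^p-\varphi^p=(f-f_0)+x\equiv 0 .
$$
Thus $w(x-\varphi)>m$. But $\varphi$ commutes with $U$ and $T$, so $x-\varphi$ satisfies the same relations (\ref{rel}) as $x$. This contradicts the choice of $x$. The same argument applies to $y$ and $g$. \hfill$\Box$

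\begin{prop}\label{main}
Let $[k:k^p]=p$. If a division algebra $D$ over $F=k((t))$ has $F^{1/p}$ as a maximal subfield, then $\bar D$ is not commutative.
\end{prop}

{\bf Proof.} Suppose that $\bar D$ is commutative, so that $w(x)<0$ by lemma \ref{exist}. We compute $[f,y]$ in two ways:
$$
-\sum_{j=1}^{p-1} jf_jT^j=[f,y]=\partial_x^{p}(y)-\partial_x(y)=\partial_x^{p-1}(c)-c .
$$
By (\ref{val}) and lemma \ref{lead}, the left side has valuation $w(f-f_0)=p\,w(x)$. Since $c\in K$, the right side has valuation at least $w(c)\ge w(x)+w(y)$. Therefore
$$
w(y)\le (p-1)\,w(x)\le w(x).
$$
In particular $w(y)<0$, so lemma \ref{lead} applies to $y$ as well. The same computation for $[g,x]$ now gives $w(x)\le w(y)$. Hence $w(x)=w(y)$, and by lemma \ref{lead}
$$
w\Big(\sum_{j=1}^{p-1}f_jT^j\Big)=p\,w(x)=p\,w(y)=w\Big(\sum_{i=1}^{p-1}g_iU^i\Big).
$$
By (\ref{val}), the number on the right is an integer and the number on the left is not. This is a contradiction. \hfill$\Box$

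\section{The period-index problem}

\begin{theorem}[{\cite[Theorem 2]{Zh}}]\label{pi}
Let $k$ be a $C_1$-field of arbitrary characteristic and let $F=k((t))$. Then $\exp A=\ind A$ for every division algebra $A$ over $F$.
\end{theorem}

Here $C_1$ means that every form over $k$ whose number of variables exceeds its degree $d\geq 1$ has a nontrivial zero. We use the following classical facts.

\begin{itemize}
\item[(a)] The exponent of a central simple $F$-algebra $A$ divides its index. For a finite extension $L/F$, the index of $A$ divides $[L:F]\cdot\ind(A\otimes_FL)$. If $A$ is a division algebra, its maximal subfields are, up to $F$-isomorphism, exactly its splitting fields of degree $\ind A$. See \cite[Ch.~13, 14]{P}.

\item[(b)] A finite extension of a $C_1$-field is a $C_1$-field, and the Brauer group of a $C_1$-field is trivial. See \cite[II, \S 3.2]{Se2}.

\item[(c)] (Witt) Let $k$ be any field and $l\ne\chr k$ a prime. Every element of $\Br(k((t)))$ killed by $l$ is the sum of a class coming from $\Br(k)$ and the class of a cyclic algebra $(\chi,t)$ with $\chi\in H^1(k,\mathbb Z/l)$. See \cite[Part I, \S 7]{GMS} or \cite[Lemma 3.2]{GIL}.
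\end{itemize}

{\bf Proof.} 1) {\it Reduction to prime exponent.} Suppose the theorem holds for algebras of prime exponent, for all $C_1$-fields $k$. We argue by induction on $\exp A$, the case $\exp A=1$ being trivial. Write $\exp A=lm$ with $l$ prime. The algebra $A^{\otimes m}$ has exponent $l$, hence index $l$, so it has a splitting field $L$ of degree $l$ over $F$. Then $\exp(A\otimes_FL)$ divides $m$.

The field $L$ is complete, discretely valued and of equal characteristic. By Cohen's structure theorem $L\cong k'((t'))$, where the residue field $k'$ is finite over $k$, and so is $C_1$. By induction $\ind(A\otimes_FL)$ divides $m$. By (a), $\ind A$ divides $lm$ and therefore equals $lm$.

\smallskip

2) {\it Prime exponent $l\ne\chr k$.} Since $\Br(k)=0$, fact (c) shows that $A$ is similar to a cyclic algebra of degree $l$. So $\ind A=l$.

\smallskip

3) {\it Exponent $p=\chr k$.} The field $K=F^{1/p}$ splits $A$. Indeed, let $F_s$ be a separable closure of $F$, with Galois group $G$. Then $K_s=F_s^{1/p}$ is a separable closure of $K$ with the same Galois group, and the $p$-th power map $K_s^*\to F_s^*$ is an isomorphism of $G$-modules. Applying $H^2(G,\cdot\,)$ to $F_s^*\subset K_s^*\to F_s^*$, we see that the composite $\Br(F)\to\Br(K)\cong\Br(F)$ is multiplication by $p$.

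Next, $[k:k^p]\le p$. Otherwise we could find $a_0,\dots,a_p\in k$ linearly independent over $k^p$, and the form $a_0X_0^p+\dots+a_pX_p^p$ would have no nontrivial zero. If $k$ is perfect, then $K=F(t^{1/p})$ has degree $p$, and $\ind A=p$.

Let $[k:k^p]=p$. Then $[K:F]=p^2$, so $\ind A$ is $p$ or $p^2$. If it is $p^2$, then $K$ is a maximal subfield of $A$ by (a), and $\bar A$ is not commutative by proposition \ref{main}. But the centre of $\bar A$ is a finite extension of $k$, so it has trivial Brauer group by (b), and $\bar A$ is commutative. Hence $\ind A=p$. \hfill$\Box$

\medskip

{\bf Remark.} The proof uses only two properties of $k$: its finite extensions have trivial Brauer group, and $[k:k^p]\le p$ if $\chr k=p>0$. Both pass to finite extensions, so theorem \ref{pi} holds for every $k$ with these properties. This generality is already known, as is the analogue in mixed characteristic, which the present argument does not cover; see \cite{Ch,GIL}.

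\end{document}
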